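\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{Ex}[lemma]{Example}
\newtheorem*{Q}{Question}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\im{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vj}{\mathbf{j}}

\begin{document}

\title{Completely regular codes with large covering radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study completely regular codes in the Hamming graph $H(n,q)$ whose covering radius exceeds a fixed power of $\log nq$. With no further hypothesis, we show that the intersection numbers of such a code are given by polynomials of degree at most two, up to a folding, and that the code is a Leonard code. In this range, this answers a question of Koolen, Lee, Martin and Tanaka. The threshold for quadratic parameters is best possible apart from the exponent. It follows that a distance-regular Cayley graph on an elementary abelian group, with valency $k\ge3$ and diameter above a fixed power of $\log k$, is a Hamming graph, a Doob graph, or a halved, folded or folded halved cube. We also obtain a polylogarithmic bound on the minimum distance of completely regular codes over every alphabet.
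\end{abstract}

\section{Introduction}

In this paper, we find the form of the parameters of every completely regular code in $H(n,q)$ whose covering radius $\rho$ is not very small. Write $k=n(q-1)$. We prove that there is an absolute constant $K$ such that, whenever $\rho\ge(\log 3k)^K$, the intersection numbers are
\[
\gamma_i=i(\gamma+\tau i),\qquad \beta_i=(\rho-i)\bigl(\beta+\tau(\rho-i)\bigr),
\]
or are obtained from a symmetric array of this kind by folding it at its midpoint and possibly reversing it. Nothing is assumed about linearity, the alphabet, the minimum distance or the eigenvalues. The codes attached to the bilinear forms graphs have covering radius of order $\log k$ and exponentially growing $\gamma_i$, so only the exponent in the threshold can be improved.

Our starting point is the work of Koolen, Lee, Martin and Tanaka \cite{KLMT} on codes whose eigenvalues are in arithmetic progression. They classified the linear ones, and they restricted the quotients of partitions into such codes to a short list. Behind their paper lies a broader question: must a completely regular code of large covering radius in a Hamming graph be a Leonard code in the sense of \cite{KLM}, or closely related to one? This is a counterpart for codes of Bannai's conjecture that primitive distance-regular graphs of large diameter are $Q$-polynomial (see \cite{DKT}). Our theorem gives a positive answer for $\rho\ge(\log3k)^K$. We do not settle the question when $\rho$ is merely larger than an absolute constant, and we do not compute $K$.

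The theorem has consequences for two older problems. The first is the classification of distance-regular Cayley graphs \cite[Problem 71]{DKT}. For elementary abelian groups we determine all those whose diameter exceeds a power of the logarithm of the valency. By comparison, Chen \cite{Chen} recently proved a logarithmic diameter bound for arbitrary distance-regular graphs with $c_2>2$ and $k\ge3a_1^2/c_2$; we need no local hypothesis. The second problem is to bound the minimum distance of a completely regular code with more than two words. It goes back to Neumaier \cite{N}, and no example with minimum distance above eight is known \cite{BRZ}. We obtain a bound which is polylogarithmic in $k$.

The proof has a combinatorial half and an analytic half. The first adapts the decision tree in H\aa stad's switching lemma \cite{H}. The second exploits the integrality of the eigenvalues, as did the work of Bannai \cite{Ba} and Best \cite{Be} on perfect codes. There the characteristic polynomial is known explicitly. Here it is not, and we rely instead on P\'olya's method for integer-valued analytic functions \cite{P} and on uniform Airy approximation in the style of Olver \cite{O}.

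The paper is organized as follows. Section \ref{Sprelim} contains background and introduces quadratic codes. In Section \ref{Scomb} we show that, outside a window of length $O(\log^4k)$ around the largest cell of the distance partition, $\beta_i$ and $\gamma_i$ are polynomials in $i$ of degree $O(\log k)$ (Proposition \ref{Ppoly}). In Section \ref{Sspec} we sort the two polynomial stretches into three types. One type forces the code to be quadratic (Proposition \ref{Psoft}), and the other two contradict Lloyd's theorem (Propositions \ref{Pladder} and \ref{Pairy}). The main result, Theorem \ref{Tmain}, and its corollaries appear in Section \ref{Sclass}.

\section{Preliminaries and definitions}\label{Sprelim}

We refer to \cite{B} for distance-regular graphs and to \cite{KLM} for the algebra of completely regular codes. Logarithms are natural.

\subsection{Completely regular codes}

We view $H(n,q)$ as the Cayley graph on $\ZZ_q^n$ whose connection set $S$ consists of the $k=n(q-1)$ words of weight one. For a nonempty set $C$ of vertices, put $f(x)=d(x,C)$, $C_i=f^{-1}(i)$ and $\rho=\max f$. The code $C$ is \emph{completely regular} if each vertex of $C_i$ has a constant number $\gamma_i$ of neighbors in $C_{i-1}$ and a constant number $\beta_i$ in $C_{i+1}$. In that case $C_\rho$ is completely regular with the same cells in the opposite order, and we call it the \emph{reverse} of $C$.

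Subtracting $kI$ from the quotient matrix gives the operator
\[
(L\phi)(i)=\beta_i\bigl(\phi(i+1)-\phi(i)\bigr)+\gamma_i\bigl(\phi(i-1)-\phi(i)\bigr)
\]
on functions on $\{0,\dots,\rho\}$. Let $0=E_0<E_1<\dots<E_\rho$ be the eigenvalues of $-L$, so that the eigenvalues of $C$ are the numbers $k-E_j$. By Sturm's theory, the eigenvector for $E_j$ has $j$ sign changes, and the eigenvector $u$ for $E_1$ is strictly monotone (see \cite{KLM}).

If $\phi$ is an eigenvector for $E_j$, then $\phi\circ f$ is a combination of characters of weight $E_j/q$. So \emph{every $E_j$ is an integer}; this is Lloyd's theorem. Let $\cV_t$ be the span of the eigenvectors with $E_j\le tE_1$. Since the weight of characters is subadditive, pointwise products satisfy
\begin{equation}\label{Eprod}
\cV_s\cV_t\subseteq\cV_{s+t}.
\end{equation}
The code is \emph{Leonard} if the eigenvectors of $L$ can be ordered so that the $j$th is a polynomial of degree exactly $j$ in the first, for $0\le j\le\rho$.

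\subsection{Quadratic codes}

We call a completely regular code \emph{quadratic} if, for some real $\beta,\gamma,\tau$, one of the following holds.
\begin{itemize}
\item[(I)] $\gamma_i=i(\gamma+\tau i)$ and $\beta_i=(\rho-i)(\beta+\tau(\rho-i))$ for $0\le i\le\rho$.
\item[(II)] For some $\nu\in\{2\rho,2\rho+1\}$, we have $\gamma_i=i(\gamma+\tau i)$ and $\beta_i=(\nu-i)(\gamma+\tau(\nu-i))$ for $0\le i<\rho$, while $\gamma_\rho$ is $\rho(\gamma+\tau\rho)$ if $\nu$ is odd and twice this if $\nu$ is even.
\end{itemize}

\begin{lemma}\label{Lquad}
A quadratic code and its reverse are Leonard. In type {\rm(I)} we have $E_j=j(\beta+\gamma+\tau(2\rho+1-j))$, and in type {\rm(II)} we have $E_j=2j(2\gamma+\tau(2\nu+1-2j))$.
\end{lemma}

\begin{proof}
In type (I), $-L$ is triangular on $1,i,\dots,i^\rho$ with the stated diagonal entries. So there is an eigenvector of each degree $j$. It has at most $j$ sign changes, so by induction it belongs to $E_j$. In type (II), $L$ is the operator of type (I) on $\{0,\dots,\nu\}$ with $\beta=\gamma$, restricted to the functions invariant under $i\mapsto\nu-i$. The same argument then applies to the powers of $(i-\nu/2)^2$.
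\end{proof}

\begin{Ex}\label{Eex}
The product codes of \cite{KLMT} have type (I) and the binary repetition codes have type (II), both with $\tau=0$. The binary linear codes whose coset graphs are the halved cubes and the folded halved cubes have types (I) and (II) with $\tau=2$; here $\rho$ has order $\sqrt n$. The binary code whose parity check columns are the $r\times r$ matrices of rank one has $n=(2^r-1)^2$, $\rho=r$ and $\gamma_i=2^{i-1}(2^i-1)$. For large $r$, neither it nor its reverse is quadratic.
\end{Ex}

\subsection{Completely regular partitions}

An equitable partition of $H(n,q)$ is \emph{completely regular} if its cells are completely regular codes with the same intersection numbers. The cosets of an additive completely regular code are an example. The quotient graph is distance-regular of diameter $\rho$, its intersection array consists of the numbers $\beta_i/\gamma_1$ and $\gamma_i/\gamma_1$, and its eigenvalues are rational \cite[pp.~352--353]{B}.

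\section{Intersection numbers in the Hamming graph}\label{Scomb}

Let $C$ be completely regular with $\rho\ge1$. Put $S^\pm(x)=\{s\in S\mid f(x+s)=f(x)\pm1\}$ and
\[
b_i=\beta_i-\beta_{i+1},\quad g_i=\gamma_{i+1}-\gamma_i,\quad \kappa_i=b_i+g_i,\quad \mu_i=\beta_i-\gamma_i ,
\]
so that $\mu_{i+1}=\mu_i-\kappa_i$.

\subsection{Local inequalities}

Part (a) of the first lemma is the familiar monotonicity of the intersection numbers. Part (b) drives the rest of the section.

\begin{lemma}\label{Llocal}
Let $x\in C_i$ with $i<\rho$, and let $t\in S$.
\begin{enumerate}
\item If $t\in S^+(x)$, then $S^+(x+t)\subsetneq S^+(x)$ and $S^-(x)\subsetneq S^-(x+t)$. Hence $b_i,g_i\ge1$.
\item In all cases, $|S^+(x)\setminus S^+(x+t)|\le\kappa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions in (a) hold because $f$ changes by at most one along an edge. As the vertices $x+\ZZ t$ form a clique, $t$ and $-t$ show that the inclusions are strict.

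By (a), it suffices to prove (b) when $x'=x+t$ lies in $C_i$. The sets $W=S^+(x)\setminus S^+(x')$ and $W'=S^+(x')\setminus S^+(x)$ have equal size. For $s\in W$ and $s'\in W'$ we have $f(x'+s)=i$ and $f(x'+s')=i+1$, so $f(x'+s+s')\in\{i,i+1\}$. If the value is $i$, then $s\in S^-(x'+s')\setminus S^-(x')$, which allows at most $g_i$ choices of $s$ for each $s'$. If it is $i+1$, then $s'\in S^+(x'+s)\setminus S^+(x+s)$, which allows at most $b_i$ choices of $s'$ for each $s$. Thus $|W|^2\le\kappa_i|W|$.
\end{proof}

\begin{lemma}\label{Lpersist}
For $i\le\rho-2$ we have
\begin{equation}\label{Epersist}
b_{i+1}\ge b_i\Bigl(1-\frac{b_i}{\beta_{i+1}}\Bigr),\qquad
g_{i+1}\ge g_i\Bigl(1-\frac{\kappa_i}{\beta_{i+1}}\Bigr),\qquad
\kappa_{i+1}\ge \kappa_i\Bigl(1-\frac{\kappa_i}{\beta_{i+1}}\Bigr).
\end{equation}
Moreover, if $\kappa_{i+1}\le\mu_{i+1}/10$, then $\kappa_i\le2\kappa_{i+1}$.
\end{lemma}

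\begin{proof}
Fix $x\in C_i$ and $s\in S^+(x)$. We count pairs $(t,r)$ with $r\in S^+(x+s)\cap S^+(x+t)$, for three ranges of $t$.

Each of the $b_i$ elements $t$ of $S^+(x)\setminus S^+(x+s)$ lies in at least $\beta_{i+1}-b_i$ pairs, and in each pair $t\in S^+(x+r)\setminus S^+(x+r+s)$. So $b_i(\beta_{i+1}-b_i)\le\beta_{i+1}b_{i+1}$. Each of the $g_i$ elements $t$ of $S^-(x+s)\setminus S^-(x)$ lies in at least $\beta_{i+1}-\kappa_i$ pairs by Lemma \ref{Llocal}(b), and in each pair $t\in S^-(x+r+s)\setminus S^-(x+r)$. This gives the second inequality, and the third follows by addition.

The number of pairs with $t\in S^+(x)$ is exactly $\beta_{i+1}^2$. At least $\beta_i-g_i$ such $t$ have $f(x+s+t)\ge i+1$. Comparing $x+s$ and $x+t$ with $x+s+t$ by Lemma \ref{Llocal}, we see that each of these lies in at least $\beta_{i+1}-2\kappa_{i+1}$ pairs.

Now assume $\kappa_{i+1}\le\mu_{i+1}/10$, so that $\eta=\kappa_{i+1}/\beta_{i+1}\le1/10$. The last count gives $\beta_i-g_i\le\beta_{i+1}/(1-2\eta)$, and hence $g_i\ge b_i-3\kappa_{i+1}$. By \eqref{Epersist}, each of $b_i/\beta_{i+1}$ and $\kappa_i/\beta_{i+1}$ is at most $2\eta$ or at least $1-2\eta$. If $\kappa_i/\beta_{i+1}\ge1-2\eta$, then either alternative for $b_i$ gives $g_i\ge\beta_{i+1}-5\kappa_{i+1}$. Then $\mu_{i+1}\le5\kappa_{i+1}$, a contradiction.
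\end{proof}

\subsection{Polynomial behavior}

Let $m$ be the largest index with $\mu_m>0$, and put
\[
l=\lceil\log3k\rceil,\qquad \delta=\frac1{256\,l^3},\qquad T=256\,l^4 .
\]

\begin{lemma}\label{Lsmall}
If $i\le m-T$, then $\kappa_i\le2\delta\mu_i$.
\end{lemma}

\begin{proof}
Put $\delta_j=\kappa_j/\mu_j$. Some $j$ with $i\le j<i+T$ has $\delta_j\le\delta$, since otherwise $\mu_{i+T}<ke^{-l}<1$. Suppose $\delta_{a+1}\le2\delta$, and let $z=\kappa_a/\mu_{a+1}$. Lemma \ref{Lpersist} gives $z\le4\delta$ and $z-z^2\le\delta_{a+1}$. Therefore $\delta_a=z/(1+z)\le\delta_{a+1}+64\delta^3$. As $64T\delta^3\le\delta$, we may descend from $j$ to $i$.
\end{proof}

\begin{prop}\label{Ppoly}
On each of the ranges $0\le i\le m-2T$ and $m+2T+2\le i\le\rho$, the numbers $\beta_i$ and $\gamma_i$ are polynomials in $i$ of degree less than $l$.
\end{prop}

\begin{proof}
By passing to the reverse, it suffices to treat the first range. Let $R=32l^2$ and $i+2R\le m-T$. We show that the $l$th differences of $\beta$ and $\gamma$ vanish at $i$. By Lemma \ref{Lsmall}, $\beta_{i+2R}\ge\beta_i/2$, and so $\kappa_a\le4\delta\beta_{a'}$ for all $a,a'\in[i,i+2R]$.

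An \emph{ascent} from $x$ is a sequence $s_1,\dots,s_j$ in $S$ with $f(x+s_1+\dots+s_j)=f(x)+j$. Writing $s_A=\sum_{a\in A}s_a$, we then have $f(x+s_A)=f(x)+|A|$ for all $A\subseteq[j]=\{1,\dots,j\}$. Choosing each step uniformly produces a uniformly random ascent, whose distribution is invariant under permutations of the steps.

For $t\in S$, let $h(y)=h_t(y)$ be the indicator of $t\in S^+(y)$. (For $\gamma$, use $S^-(y)$ instead; the argument is the same.) By Lemma \ref{Llocal}, $h$ is monotone along ascents, and $h(y+s)=h(y)$ for all but at most $\kappa_{f(y)}$ elements $s\in S^+(y)$. Call a set $B$ of steps \emph{critical for $y$} if it is minimal subject to $h(y+s_B)\ne h(y)$.

\smallskip\noindent\emph{Claim.} Let $z$ be reached from $y$ by an ascent, with $i\le f(y)\le f(z)\le i+l$. A random ascent of length $j\le l$ from $z$ is critical for $y$ with probability at most $(2l/R)^j$.

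\smallskip
To see this, continue the ascent to length $R$. For a $j$-set $B\subseteq[R]$, consider the event that $h(y+s_B)\neq h(y)$ while $h(y+s_{[R]\setminus\{a\}})=h(y)$ for every $a\in B$. By monotonicity, $B$ is then the set of all $a$ with the latter property. So these $\binom Rj$ equally likely events are disjoint. Given that $[j]$ is critical, the event for $B=[j]$ can fail only if some later step $s_r$ changes $h$ at one of the $j$ vertices $y+s_{[r-1]\setminus\{a\}}$, $a\in[j]$. This has probability at most $4\delta jR\le1/2$. So $[j]$ is critical with probability at most $2/\binom Rj$, which proves the claim.

\smallskip
Take a random ascent of length $l$ from $x\in C_i$. The $l$th difference of $\beta$ at $i$ equals $\sum_{t\in S}D_t$, where
\[
D_t=\sum_{A\subseteq[l]}(-1)^{l-|A|}h_t(x+s_A).
\]
Suppose $D_t\ne0$. Then some $B_1\subseteq[l]$ is critical for $x$. Grouping the terms by $A\cap B_1$, we find $A_1\subseteq B_1$ such that the corresponding alternating sum over the subsets of $[l]\setminus B_1$, based at $x+s_{A_1}$, is nonzero. Continuing, we obtain a set $A\subseteq[l]$ and an ordered partition $B_1,B_2,\dots$ of $[l]$ in which each $B_r$ is critical for $x+s_{A\cap(B_1\cup\dots\cup B_{r-1})}$.

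There are at most $2^ll^l$ choices of $A$ and the partition. For each choice, reveal the blocks in order; by the claim, the choice succeeds with probability at most $(2l/R)^l$. Since $|D_t|\le2^l$, the $l$th difference has absolute value at most $k(8l^2/R)^l=k4^{-l}<1$. It is an integer, so it is zero.
\end{proof}

\section{The spectrum}\label{Sspec}

Throughout this section we consider an infinite sequence of completely regular codes with $\rho\to\infty$ and $\log k=\rho^{o(1)}$. We freely pass to subsequences and discard initial terms.

A quantity is \emph{modest} if it is at most $\rho^{o(1)}$, and \emph{large} if it is at least $\rho^c$ for a constant $c>0$. Along a subsequence, every quantity is one or the other. In particular $l$ and $T$ are modest. The letter $A$ denotes modest quantities and $c$ denotes small positive constants; both may change from line to line. We write $X\lesssim Y$ for $X=O(Y)$.

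\subsection{Tools}

The operator $-L$ is similar to the symmetric tridiagonal matrix $M$ with diagonal entries $\beta_i+\gamma_i$ and off-diagonal entries $-\sqrt{\beta_i\gamma_{i+1}}$. We call its indices \emph{sites}, and a principal submatrix on consecutive sites a \emph{block}. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $\|(M-E)\psi\|\le\eta\|\psi\|$ with $\psi\ne0$ and $E\in\mathbb C$, then $E$ is within $\eta$ of an eigenvalue of $M$, and hence of an integer.
\item[(F2)] Deleting a site changes the number of eigenvalues in any interval by $O(1)$.
\item[(F3)] Let $\psi$ satisfy a tridiagonal eigenvalue equation at the sites within distance $j$ of $x$. Suppose that at each of them the diagonal entry differs from the eigenvalue by at least $Q$ times the sum of the moduli of the off-diagonal entries. Then $|\psi(x)|$ is at most $Q^{-j}$ times the maximum of $|\psi|$ on these sites.
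\item[(F4)] Let $y\ge4l^2$. A polynomial of degree less than $l$ which is bounded by $1$ at the integers of $[0,y]$ has first and second derivatives $O(l^2/y)$ and $O(l^4/y^2)$ on the disc $|z|\le y/l^2$.
\end{itemize}
Here (F2) is interlacing, (F3) follows by iterating the equation, and (F4) follows from the inequalities of Markov, Bernstein--Walsh and Cauchy. We also need a finite form of P\'olya's argument.

\begin{lemma}\label{Lpolya}
Let $R$ be a large integer. Let $\phi$ be holomorphic with $|\phi|\le e^A$ on $|z|\le20R$, and suppose that each of $\phi(0),\dots,\phi(R)$ is within $e^{-10R}$ of an integer. Then there is a polynomial $p$ of modest degree with $p(\ZZ)\subseteq\ZZ$ and $|\phi-p|\le e^{-R}$ on $|z|\le R$.
\end{lemma}

\begin{proof}
Let $d=\lceil A\rceil+2$. By Cauchy's estimate, the $d$th differences of $\phi$ on $[0,R]$ are at most $e^Ad!/R^d<1/2$. So the $d$th differences of the nearest integers vanish, and these integers are the values of a polynomial $p$ of degree less than $d$. Newton's formula gives $|\phi-p|\le e^{o(R)}$ on $|z|=20R$. On $|z|\le R$, the polynomial interpolating $\phi-p$ at $0,\dots,R$ is at most $(4e)^Re^{-10R}$, and Hermite's remainder is at most $e^{o(R)}(2/19)^R$.
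\end{proof}

\subsection{Arms}

Put $i_0=m-2T-1$. If $i_0$ is large, we call $\{0,\dots,i_0\}$ the \emph{left arm}. Likewise $\{m+2T+3,\dots,\rho\}$ is the \emph{right arm} if its length is large. There is at least one arm, and the remaining sites, which form the \emph{center}, are modest in number.

We describe the left arm; the right arm is treated by reversal. Number its sites by $x=i_0-i$, so that $x=-1$ is the adjacent site of the center. Let $\beta(x),\gamma(x)$ be the polynomials of Proposition \ref{Ppoly}, written in this variable, and put
\[
a(x)=\sqrt{\gamma(x)\beta(x+1)},\qquad d(x)=\beta(x)+\gamma(x),\qquad V(x)=d(x)-a(x)-a(x-1).
\]
On the arm, the equation $M\psi=E\psi$ reads
\begin{equation}\label{Earm}
a(x)\bigl(\psi(x+1)-\psi(x)\bigr)-a(x-1)\bigl(\psi(x)-\psi(x-1)\bigr)=(V(x)-E)\psi(x).
\end{equation}
We write $a_0=\sqrt{\beta(0)\gamma(0)}$ and $\partial\psi=(\psi(0),\psi(-1))^\top$.

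\begin{prop}\label{Parms}
For each arm there are real numbers $V_0$ and $\xi\gtrsim1$, both of size $k^{O(1)}$, such that for all $1\le t\le\rho^c$ the block on the arm has at most $At^{3/2}$ eigenvalues not exceeding $V_0+t\xi$. Moreover, the arm is of one of three types.
\begin{itemize}
\item \emph{Soft:} $V_0=0$ and $E_1/\xi$ is modest.
\item \emph{Ladder:} $a_0/\xi$ is modest, and \eqref{Elin} holds with $h=1$.
\item \emph{Airy:} $\xi=a_0h^2$ with $\rho^{-1}\le h\le\rho^{-c}$, and \eqref{Elin} holds.
\end{itemize}
In the last two cases $\rho^c/h<i_0$, and the estimate referred to is
\begin{equation}\label{Elin}
V(z)=V_0+\xi\bigl(hz+O(\rho^{-c})\bigr),\quad a(z)=a_0\bigl(1+O(\rho^{-c})\bigr)\qquad(z\in\mathbb C,\ |z|\le\rho^c/h).
\end{equation}
\end{prop}

\begin{proof}
Abbreviate $\beta=\beta(0)$, $\gamma=\gamma(0)$, $b=\beta(1)-\beta$, $g=\gamma-\gamma(1)$ and $\kappa=b+g$. Put $\mu(x)=\beta(x)-\gamma(x)$ and $\hat V(x)=(\sqrt{\beta(x)}-\sqrt{\gamma(x)})^2$. We count eigenvalues using (F2) and two observations.
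\begin{itemize}
\item[(i)] The block on the sites $\ge x$ has no eigenvalue below $\hat V(x)$. Indeed, by monotonicity, the corresponding block of $-L$ multiplies each entry of the positive vector $\bigl((\gamma(x)/\beta(x))^{i/2}\bigr)_i$ by at least $\hat V(x)$.
\item[(ii)] If $a\ge a_0/2$ and $V\ge V_-$ on the sites $0,\dots,x$, then their block has $O(1+x\sqrt{(E-V_-)/a_0})$ eigenvalues up to $E$. This follows by comparison with the Laplacian of a path.
\end{itemize}
Let $\Lambda=\min(\lfloor\beta/20\kappa\rfloor,i_0)$.

Suppose first that $\Lambda$ is modest, so that $\beta/\kappa$ is modest. Take $V_0=0$ and $\xi=\beta$. The min-max principle, applied to the sites $0$ and $2$, gives $E_1\lesssim\beta$. By (F4), $\kappa\lesssim l^2\mu(x)/x$ for $x\ge4l^2$. So $x=\lceil At\rceil$ has $\beta(x)\ge9t\beta$ and $\hat V(x)>t\xi$. By (i), the count holds and the arm is soft.

From now on let $\Lambda$ be large. By Lemmas \ref{Lpersist} and \ref{Lsmall}, the ratios $b_i/b_{i+1}$ and $g_i/g_{i+1}$ are at most $1+4\kappa_{i+1}/\beta$ on the arm. By induction, the increments of $\beta(x)$ and $-\gamma(x)$ on $[0,\Lambda]$ are at most $2b$ and $2g$. Apply (F4) to $\beta(z)-\beta$, to $\gamma(z)-\gamma$ and to $\gamma(z)$; the last gives $g\lesssim l^2\gamma/\Lambda$. Put $\eta=l^4(1+|z|)/\Lambda$. As long as $\eta=o(1)$, we find that $\beta(z),\gamma(z),\beta'(z),-\gamma'(z)$ equal $\beta,\gamma,b,g$ up to factors $1+O(\eta)$. With
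\[
\theta=1-\sqrt{\gamma/\beta},\qquad \bar\kappa=b+g\sqrt{\beta/\gamma},\qquad s=\bar\kappa/a_0,
\]
direct calculation gives
\begin{equation}\label{EV}
V'(z)=\bar\kappa(\theta+O(\eta)),\qquad V(z)=\hat V(z)+O(\bar\kappa),\qquad a(z)=a_0(1+O(\eta)).
\end{equation}
We have $s\ge\max(\kappa/\beta,g/\gamma)$, and $\gamma\le2g\Lambda$ if $\Lambda=i_0$. Hence $s\gtrsim1/\Lambda$. If $\theta\le1/2$, then also $s\le4\kappa/\beta\lesssim1/\Lambda$.

Suppose that $\theta^2\Lambda$ is modest. Then $\bar\kappa\asymp\kappa$ and $a_0\asymp\beta\asymp\kappa\Lambda$. Take $V_0=0$ and $\xi=\kappa$. For $x\le\sqrt\Lambda$ we have $V(x)\le A\kappa$, so two tent functions with separated supports in this range give $E_1\le A\kappa$. For $x\le\Lambda^{3/4}$ we have $\hat V(x)\gtrsim\kappa x^2/\Lambda$ and $V(x)\ge-O(\kappa)$. Now (i) and (ii), with $x\asymp\sqrt{t\Lambda}$, give $O(t)$ eigenvalues. The arm is soft.

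Suppose finally that $\theta^2\Lambda$ is large. Put $h=1$ if $1/(\theta s)$ is modest, and $h=(\theta s)^{1/3}$ if it is large. Take $V_0=V(0)$ and $\xi=\theta\bar\kappa/h$. Then $a_0/\xi=1/(\theta s)$ in the first case, and $\xi=a_0h^2$ in the second. In both cases $h\theta\Lambda$ is large; in the second, its cube is $\gtrsim(\theta^2\Lambda)^2$. So \eqref{EV} gives \eqref{Elin}. Also $h\lesssim\theta$, because $\theta\le1/2$ implies $h^3=\theta s\lesssim\theta/\Lambda\le\theta^3$. Hence $\xi\gtrsim\bar\kappa\ge1$. Apply (i) with $x\asymp t/h$. For $h=1$ this leaves $O(t)$ eigenvalues, and otherwise (ii) leaves $O(t^{3/2})$.
\end{proof}

We now compare the arms, marking the data of a second arm with primes. An arm \emph{dominates} if it is the only arm, or if $V_0+\rho^c\xi\le V_0'+A\xi'$ for some constant $c>0$ and some modest $A$. Two arms are \emph{tied} if $\xi/\xi'$, $\xi'/\xi$ and $|V_0-V_0'|/\xi$ are all modest.

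\begin{lemma}\label{Ltri}
Either some arm dominates, or there are two tied arms.
\end{lemma}

\begin{proof}
Let there be two arms, with $\xi\le\xi'$. If $(V_0-V_0')/\xi'$ is large, the second dominates. Otherwise the first dominates as soon as $\xi'/\xi$ or $(V_0'-V_0)/\xi$ is large. In the remaining case they are tied.
\end{proof}

From now on $Z=\rho^\varepsilon$, where $\varepsilon>0$ is any sufficiently small constant.

\begin{lemma}\label{Lpassive}
Suppose that the left arm dominates or is tied with a ladder arm. Then there is a block $B$, starting at $x=-1$ and extending away from the left arm, with the following properties.
\begin{enumerate}
\item $B$ has a modest number of eigenvalues in $[V_0+\xi Z^{2/3},V_0+\xi Z^2]$, and a modest number below $V_0+t\xi$ whenever $t$ is modest.
\item Either $B$ reaches the last site, or it is cut off inside the right arm. In the latter case, let $|E-V_0|\ge\xi Z^{3/4}$, and let $\psi$ satisfy the equation $M\psi=E\psi$, or $B\psi=E\psi$, on the right arm. Then the entries of $\psi$ next to the cut are at most $\exp(-2Z^{0.6})$ times its norm on that arm.
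\end{enumerate}
\end{lemma}

\begin{proof}
If the left arm dominates, take all the remaining sites and use Proposition \ref{Parms} and (F2). Otherwise take the center and the first $\lfloor Z^{0.6}\rfloor$ sites of the right arm. On the first $3Z^{0.6}$ sites of that arm, the diagonal entries are within $\xi Z^{0.6+o(1)}$ of $V_0$, and the off-diagonal entries have modulus at most $A\xi$. So (a) follows from Proposition \ref{Parms} and (F2), and (b) follows from (F3) with $Q=Z^{1/2}$.
\end{proof}

\subsection{Soft arms}

\begin{prop}\label{Psoft}
If a soft arm dominates or is tied with the other arm, then $C$ or its reverse is quadratic.
\end{prop}

\begin{proof}
We may assume that the left arm is the soft one. In this proof, $\beta(z)$ and $\gamma(z)$ denote its polynomials in the original index $i$. By Proposition \ref{Parms} and (F2),
\[
\dim\cV_t\le At^{3/2}\qquad(1\le t\le\rho^c).
\]
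So for modest $t$, the polynomial $P_t(X)=\prod_{E_j\le tE_1}(X+E_j)$ has modest degree, and $P_t(L)u^t=0$ by \eqref{Eprod}.

\emph{Step 1: $u$ is algebraic.} For $r\ge1$, put
\[
\Phi_r(i)=\beta_i(u_{i+1}-u_i)^r+\gamma_i(u_{i-1}-u_i)^r .
\]
Then $\Phi_r=\sum_j\binom rj(-u)^{r-j}L(u^j)$ lies in $\cV_r$. Let $D_1=\Phi_1\Phi_3-\Phi_2^2$, $D_2=\Phi_2\Phi_4-\Phi_3^2$ and $D_3=\Phi_1\Phi_4-\Phi_2\Phi_3$. With $v_\pm=u_{i\pm1}-u_i$, we have
\[
D_1=\beta_i\gamma_iv_+v_-(v_+-v_-)^2,\qquad D_2=D_1v_+v_-,\qquad D_3=D_1(v_++v_-).
\]
So $\phi=D_1^4$ and $\chi=D_2(D_3^2-4D_1D_2)$ lie in $\cV_{16}$, and for $0<i<\rho$ they satisfy $\chi\ne0$ and $\phi/\chi=\beta_i\gamma_i$. The $(t+1)^2$ functions $\phi^a\chi^{t-a}u^b$ with $0\le a,b\le t$ lie in $\cV_{17t}$, so they are dependent for some modest $t$. The polynomial $\beta(z)\gamma(z)$ is not constant, since it vanishes at $0$ but not at $1$. Hence there is a nonzero squarefree real polynomial $F$ of modest degree with $F(i,u_i)=0$ for $0<i\le i_0$.

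\emph{Step 2: $u$ is rational on residue classes.} Choose an interval $I\subset(0,i_0)$ of large length on which the leading coefficient and the discriminant of $F(z,\cdot)$ do not vanish. On $I$, the real roots of $F(z,\cdot)$ are analytic functions $y_1<y_2<\cdots$. Each function
\[
\beta(z)\bigl(y_{a''}(z+1)-y_{a'}(z)\bigr)+\gamma(z)\bigl(y_a(z-1)-y_{a'}(z)\bigr)+E_1y_{a'}(z)
\]
satisfies a polynomial equation of modest degree in both variables. So it vanishes identically or has a modest number of zeros. Shrink $I$, keeping its length large, so as to avoid all isolated zeros.

Write $u_i=y_{a(i)}(i)$ for $i\in I$. The function belonging to $(a(i-1),a(i),a(i+1))$ vanishes at $i$, and hence identically. Therefore two consecutive values of $a(i)$ determine both the next value and the previous one, and $a(i)$ is periodic with a modest period $p$. The algebraic function $v(z)=(y_{a(i)}(z),y_{a(i+1)}(z+1))^\top$ then satisfies $v(z+p)=N(z)v(z)$ for an invertible matrix $N$ of rational functions. So its finite set of branch points in $\mathbb C$ is invariant under translation by $p$. That set is empty, and $v$ is rational.

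Thus $\tilde u=(y_{a(i)})_{i\bmod p}$ is a $p$-tuple of real rational functions of modest degree. On such tuples, define
\[
(\tilde L\phi)_i(z)=\beta(z)\bigl(\phi_{i+1}(z+1)-\phi_i(z)\bigr)+\gamma(z)\bigl(\phi_{i-1}(z-1)-\phi_i(z)\bigr).
\]
For modest $t$, each component of $P_t(\tilde L)\tilde u^t$ has modest degree and a large number of zeros in $I$. Hence
\begin{equation}\label{Efinite}
P_t(\tilde L)\tilde u^t=0 .
\end{equation}

\emph{Step 3: the degrees are at most two.} Suppose that $\tilde u$ has a pole, and take a pole $z_0$ with least real part. Let $j=\deg P_l$. In the components of $P_l(\tilde L)\tilde u^l$, the only terms that can be singular at $z_0-j$ are $\beta(z)\cdots\beta(z+j-1)\tilde u_{i+j}(z+j)^l$. One of them is singular, since the product of the $\beta$'s vanishes there to order at most $\deg\beta<l$. This contradicts \eqref{Efinite}. So the components of $\tilde u$ are polynomials, and they are not constant because $u$ is strictly monotone.

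For modest even $t$, the polynomial $w_t=\sum_{i\bmod p}\tilde u_i^t$ has degree at least $t$, and $P_t(\tilde L)w_t=0$. Suppose that $h=\max(\deg(\beta-\gamma)-1,\deg(\beta+\gamma)-2)$ is positive. Then $\tilde Lz^j$ has degree at most $j+h$. Its coefficient of $z^{j+h}$ is $j(c_1+c_2(j-1))$, where $c_1,c_2$ are independent of $j$ and not both zero. So $\tilde L$ raises every positive degree by exactly $h$, with at most one exceptional degree $j_0$. The equation $P_2(\tilde L)w_2=0$ shows that $j_0$ exists and is modest. But then $P_t(\tilde L)w_t\ne0$ for even $t>j_0$, a contradiction. Therefore $\beta(z)$ and $\gamma(z)$ have degree at most two, and they have the same coefficient of $z^2$.

\emph{Step 4: continuation to all sites.} Evaluate a tuple $\phi$ at an integer $j$ by $\phi(j)=\phi_j(j)$. For $0\le r\le4$, decompose $u^r$ and $\tilde u^r$ into eigenfunctions of $L$ and $\tilde L$, using the Lagrange polynomials for the roots of $P_4$. Say that the integer $j$ \emph{matches} the site $i$ if each of these eigenfunctions of $\tilde L$ takes at $j$ the value that its counterpart takes at $i$. The integers in the middle of $I$ match themselves.

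If $j$ matches $i$, then $\tilde u(j)=u_i$ and $(\tilde L\tilde u^r)(j)=(Lu^r)(i)$ for $0\le r\le4$. By Vandermonde's determinant, the signed measures
\begin{equation}\label{Ematch}
\beta(j)\delta_{\tilde u(j+1)}+\gamma(j)\delta_{\tilde u(j-1)}\quad\text{and}\quad\beta_i\delta_{u_{i+1}}+\gamma_i\delta_{u_{i-1}}
\end{equation}
agree away from the point $u_i$. Suppose that $i-1$ and $i$ match themselves and that $i<\rho$. As $u$ is injective, \eqref{Ematch} gives $\beta(i)=\beta_i$ and $\gamma(i)=\gamma_i$. The eigenvalue equations then show that $i+1$ matches itself. Hence $\beta_i=\beta(i)$ and $\gamma_i=\gamma(i)$ for all $i<\rho$.

At $j=i=\rho$, \eqref{Ematch} leaves three possibilities.
\begin{itemize}
\item $\beta(\rho)=0$ and $\gamma_\rho=\gamma(\rho)$. Then $C$ has type (I).
\item $\beta(\rho)\ne0$, $\tilde u(\rho+1)=u_{\rho-1}$ and $\gamma_\rho=\gamma(\rho)+\beta(\rho)$. Then $\rho+1$ matches $\rho-1$. Put $\nu=2\rho$.
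\item $\beta(\rho)\ne0$, $\tilde u(\rho+1)=u_\rho$ and $\gamma_\rho=\gamma(\rho)$. Then $\rho+1$ matches $\rho$, and one more use of \eqref{Ematch} shows that $\rho+2$ matches $\rho-1$. Put $\nu=2\rho+1$.
\end{itemize}
In the last two cases the induction continues down the sites. It shows that $\nu-i$ matches $i$ and that $\beta(\nu-i)=\gamma_i$ for $0<i<\rho$. So $\beta(z)=\gamma(\nu-z)$, and $C$ has type (II).
\end{proof}

\subsection{Ladder arms}

The eigenvectors on a ladder arm are sharply localized. We compare $M$ with the matrix obtained by continuing the polynomials of the arm to negative $x$.

\begin{prop}\label{Pladder}
A ladder arm can neither dominate nor be tied with another ladder arm.
\end{prop}

\begin{proof}
Suppose that the left arm does so. Put $N=\lfloor\rho^c/50\rfloor$ with $c$ as in \eqref{Elin}, and let $Z\le N^{1/2}$. For $|z|\le50N$ we have $d(z)=V_0+2a_0+\xi z+o(\xi)$ and $a(z)=a_0+o(\xi)$.

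The operator on $\ell^2(\ZZ)$ with diagonal entries $\xi j$ and off-diagonal entries $-a_0$ has simple spectrum $\xi\ZZ$, as the Fourier transform shows (this is the Wannier--Stark ladder). For $|z|\le21N$, add $V_0+2a_0+\xi z$ to it, and then replace the entries with $|j|\le N$ by $d(z+j)$ and $-a(z+j)$. This perturbation is holomorphic in $z$ and has norm $o(\xi)$. So the resulting operator has a simple eigenvalue
\[
E(z)=V_0+2a_0+\xi z+o(\xi)
\]
which is holomorphic in $z$. For integer $z$, let $\phi_z$ be a real unit eigenvector, indexed by $x=z+j$. It satisfies \eqref{Earm} for $|x-z|<N$. By (F3), $|\phi_z(x)|\le\rho^{-c'|x-z|}$ for $|x-z|\ge Z$, with a constant $c'>0$.

For $N\le z\le2N$, apply (F1) to the restriction of $\phi_z$ to $|x-z|<N$. It shows that $E(z)$ is within $e^{-10N}$ of an integer. By Lemma \ref{Lpolya}, centered at $N$, the number $E(z)$ is within $e^{-N}$ of an integer $p_z$ for the integers $0\le z\le N$ as well.

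Let $B$ be the block of Lemma \ref{Lpassive}. Let $\tilde B$ be the tridiagonal matrix with entries $d(x),-a(x)$ on $-N/2\le x\le-1$; its eigenvalues are at most $V_0+4a_0$. Let $\sigma$ and $\tilde\sigma$ be their spectral measures at the site $-1$, and put
\[
R(E)=\int\frac{d\sigma(t)}{t-E},\qquad \tilde R(E)=\int\frac{d\tilde\sigma(t)}{t-E}.
\]

\emph{Claim.} If $Z\le z\le2Z$ and $p_z$ is at distance at least $\xi$ from the spectrum of $B$, then $|R(p_z)-\tilde R(p_z)|\le\exp(-Z^{0.6})$.

Apply (F1) to the restriction of $\phi_z$ to $0\le x<N$. The error is $o(1)$, so $p_z$ is an eigenvalue of $M$. Since the eigenvalues of $M$ are distinct integers, a unit eigenvector $\psi$ lies within $o(1)$ of this restriction. Both $\psi$ and $\phi_z$ have norm at least $1/2$ on $0\le x\le4Z$, so the recurrence gives $|\partial\psi|,|\partial\phi_z|\ge k^{-O(Z)}$. Green's identity on $0\le x<N$ gives $|\det(\partial\psi,\partial\phi_z)|\le k^{O(1)}e^{-N}$. So the lines spanned by $\partial\psi$ and $\partial\phi_z$ meet at an angle of at most $e^{-N/2}$.

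Let $\psi^-$ be the restriction of $\psi$ to $x\le-1$. Its norm is $o(1)$, so its component orthogonal to $\psi$ has norm at least $\|\psi^-\|/2$. Using the spacing of the eigenvalues again,
\[
\|\psi^-\|\le2\|(M-p_z)\psi^-\|\le2k|\partial\psi|.
\]
Now solve the eigenvalue equations on $B$ and on $\tilde B$. By Lemma \ref{Lpassive}(b) and the decay of $\phi_z$,
\begin{align*}
\psi(-1)&=a(-1)R(p_z)\psi(0)+O\bigl(k^2\exp(-2Z^{0.6})|\partial\psi|\bigr),\\
\phi_z(-1)&=a(-1)\tilde R(p_z)\phi_z(0)+O\bigl(e^{-N/2}|\partial\phi_z|\bigr).
\end{align*}
Since $R(p_z)$ and $\tilde R(p_z)$ are $O(1)$, the claim follows.

Put $V_1=V_0+4a_0+1$. Let $\Pi$ be the monic polynomial whose roots are the eigenvalues of $B$ below $V_1$. By Lemma \ref{Lpassive}(a), its degree $r$ is modest, and there are $2r+2$ consecutive integers $z\in[Z,2Z]$ whose values $p_z$ span an interval at distance at least $\xi$ from the spectrum of $B$. With $z$ ranging over these integers, write
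\[
G(t)=\frac{\Pi(t)^2(t-V_1)}{\prod_z(t-p_z)}=\sum_z\frac{c_z}{t-p_z},\qquad|c_z|\le e^A .
\]
By the claim, $\int G\,d\sigma-\int G\,d\tilde\sigma\le\exp(A-Z^{0.6})$. On the other hand, the denominator of $G$ is positive on both supports. So $G\ge0$ on the support of $\sigma$, and $G\le-e^{-A}\Pi^2$ on the support of $\tilde\sigma$. Finally, $\Pi(\tilde B)$ has the entry $\pm a(-2)\cdots a(-r-1)$ in the column of the site $-1$, so $\int\Pi^2d\tilde\sigma\ge4^{-r}$. Hence the difference of the integrals is at least $e^{-A}$, a contradiction.
\end{proof}

\subsection{Airy arms}

Near $V_0$, the $j$th eigenvalue produced by an Airy arm behaves like $V_0+\mathrm{const}\cdot\xi j^{2/3}$. We show that such numbers cannot all be integers. Write $E=V_0+\xi\lambda$ and $\va(t)=(\Ai(t),\Ai'(t))^\top$. For the properties of the Airy function that we use, see \cite{O}.

\begin{lemma}\label{Lnormal}
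For an Airy arm there are a large integer $N$ and a $2\times2$ matrix $H(\lambda)$, holomorphic for $|\lambda|\le\sqrt N$, with the following properties. We have $\|H^{\pm1}\|\le\rho^{O(1)}$, and for real $\lambda$ the matrix $H$ is real with negative determinant. For each $\lambda$ there is a vector $\psi$ on the sites $x\ge-1$, with $\partial\psi=H(\lambda)\va(-\lambda)$, for which $(M-E)\psi$ has norm at most $e^{-N/3}|\partial\psi|$ on the arm.
\end{lemma}

\begin{proof}
Let $N=\lfloor\rho^{c/10}\rfloor$ with $c$ as in Proposition \ref{Parms}. Put $t=hx-\lambda$ and
\[
v(x)=\Bigl(\psi(x),\ \frac{a(x-1)}{a_0h}\bigl(\psi(x)-\psi(x-1)\bigr)\Bigr)^\top .
\]
By \eqref{Elin}, equation \eqref{Earm} becomes $v(x+1)=\mathsf T(t,\lambda)v(x)$, where $\mathsf T$ is holomorphic for $|t|\le2N$ and
\[
\mathsf T=I+h\bigl(\mathsf A+O(N^2\rho^{-c})\bigr),\qquad\mathsf A=\begin{pmatrix}0&1\\t&0\end{pmatrix}.
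\]
The propagator $\mathsf T_0(t)$ of the Airy equation $\va'=\mathsf A\va$ from $t$ to $t+h$ obeys the same estimate. We look for a matrix $G(t)$ which nearly intertwines $\mathsf T_0$ and $\mathsf T$.

Use the norm $\|\sum c_jt^j\|=\sum|c_j|N^j$. On polynomials of degree at most $N+2$, differentiation has norm at most $2$. So for matrix polynomials $G$ of this degree,
\[
h^{-1}\bigl(G(t+h)\mathsf T_0-\mathsf TG\bigr)=\mathcal DG+\mathcal EG,\qquad\mathcal DG=G'+G\mathsf A-\mathsf AG,\qquad\|\mathcal E\|\lesssim N^2\rho^{-c}.
\]
List the entries of matrices by rows. The equation $\mathcal DG=F$ is equivalent to
\begin{gather*}
G_2+2tG_2'-\tfrac12G_2'''=F_3+tF_2+\tfrac12(F_1'-F_4'-F_2''),\qquad G_1-G_4=F_2-G_2',\\
(G_1+G_4)'=F_1+F_4,\qquad G_3=tG_2+\tfrac12\bigl((G_1-G_4)'-F_1+F_4\bigr).
\end{gather*}
The first operator sends $t^j$ to $(2j+1)t^j-\frac12j(j-1)(j-2)t^{j-3}$, so its inverse has norm at most $2$ in degrees up to $N+1$. Hence, on matrix polynomials of degree at most $N$, the operator $\mathcal D$ has a real right inverse $\mathcal K$ of norm $O(N^2)$, which raises degrees by at most two.

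Let $\mathcal P$ be truncation to degree $N$. Solve $F+\mathcal P\mathcal E(I+\mathcal KF)=0$ by a Neumann series, and put $G=I+\mathcal KF$. Then $G=I+o(1)$ is holomorphic in $\lambda$, and it is real for real arguments. The error $(\mathcal D+\mathcal E)G=(1-\mathcal P)\mathcal EG$ has norm at most $1$ and vanishes to order greater than $N$ at $t=0$. So it is at most $2^{-N}$ for $|t|\le N/2$.

Take $v(x)=G(t)\va(t)$ for $0\le x\le N/4h$, and $v(x)=0$ afterwards. On this range $|\va(t)|\le\exp O(N^{3/4})$, and $|\va(t)|\le e^{-N}$ at its far end. Also $|\va(-\lambda)|\ge\exp(-O(N^{3/4}))$, since the Wronskian of $\Ai$ and $\mathrm{Bi}$ is a nonzero constant. So the resulting $\psi$ has the required property, with
\[
H(\lambda)=\begin{pmatrix}1&0\\1&-a_0h/a(-1)\end{pmatrix}G(-\lambda).\qedhere
\]
\end{proof}

Two tied Airy arms contribute two phases, and the next lemma allows for this. Let $\Omega$ be the set of $\lambda$ with $Z^{3/4}\le|\lambda|\le10Z$ and $|\arg\lambda|\le2\pi/5$.

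\begin{lemma}\label{Lzeros}
Let $\alpha\in\{\frac13,\frac23\}$, $0<\omega\le1$ and $\lambda_0\in\mathbb R$, with $1/\omega$ and $|\lambda_0|$ modest. Put $\varphi_1=\alpha\lambda^{3/2}$ and $\varphi_2=\omega\alpha(\lambda+\lambda_0)^{3/2}$. It is impossible that, for every sufficiently small constant $\varepsilon>0$, there is a function
\[
F(\lambda)=\sum_{\pm,\pm}c_{\pm\pm}(\lambda)\exp(\pm\ii\varphi_1\pm\ii\varphi_2)
\]
on $\Omega$ such that
\begin{enumerate}
\item the four coefficients are holomorphic and bounded by $e^A$, and $\max_{[Z,2Z]}|c_{++}|\ge e^{-A}$;
\item for real $\lambda$ we have $c_{--}=\overline{c_{++}}$, $c_{-+}=\overline{c_{+-}}$ and $|c_{+-}|\le|c_{++}|$;
\item at each zero of $F$, the number $V_0+\xi\lambda$ is within $\exp(-Z^{0.6})$ of an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $y=\varphi_1(\lambda)$ as the variable and put $Y=Z^{3/2}$. Let $y_0\asymp Y$ correspond to a point at which $|c_{++}|$ attains its maximum on $[Z,2Z]$, and scale $F$ so that this maximum is $1$. By the two-constants theorem, the coefficients are $O(1)$ for $|y-y_0|\le Y/A$. So they vary by $O(Y^{-0.16})$ for $|y-y_0|\lesssim Y^{0.83}$. On $\Omega$ we have $\varphi_2=\omega y+O(Y^{1/3+o(1)})$. Near $y_0$ we have $\varphi_2''=O(Y^{-5/3+o(1)})$, and $\omega_0=\varphi_2'(y_0)$ equals $\omega+O(Y^{-2/3+o(1)})$.

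\emph{Step 1: a common near-period.} We may assume that there are integers $J\ge1$ and $J'$ with
\begin{equation}\label{Edir}
J\le Y^{0.48},\qquad|\omega_0J-J'|\le\min(Y^{-0.36},JY^{-0.66}).
\end{equation}
Indeed, Dirichlet's theorem gives $J\le Y^{0.48}$ with $|\omega_0J-J'|\le Y^{-0.48}$. This suffices if $J\ge Y^{0.19}$. Otherwise $|\omega J-J'|\le Y^{-0.47}$. In that case we start again with $0.7\varepsilon$ in place of $\varepsilon$, and the same $J,J'$ satisfy \eqref{Edir}. Define
\[
\cF(y,r)=\sum_{\pm,\pm}c_{\pm\pm}\exp\bigl(\pm\ii(y-\pi Jr)\pm\ii(\varphi_2(y)-\pi J'r)\bigr).
\]
For integer $r$ we have $\cF(\cdot,r)=\pm F$.

\emph{Step 2: a polynomial family of zeros.} Let $R=\lfloor Y^{0.35}\rfloor$. For complex $|r|\le20R$ and $|\zeta|\le10$, the estimates above give
\[
\cF(y_0+\pi Jr+\zeta,r)=F_0(\zeta)+O(Y^{-0.006}),
\]
where $F_0(\zeta)=2\cos((1+\omega)\zeta+\vartheta_1)+2s\cos((1-\omega)\zeta+\vartheta_2)$, with real $\vartheta_1,\vartheta_2$ and $0\le s\le1$. The signs of $F_0$ at consecutive extrema of the first cosine show that it has a zero in $[-\pi,\pi]$. Since $F_0''+(1-\omega)^2F_0=-8\omega\cos((1+\omega)\zeta+\vartheta_1)$, its maximum modulus on $|\zeta|\le10$ is $\gtrsim\omega$.

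After division by this maximum, $F_0$ lies in a fixed compact family of nonzero entire functions, because it solves a monic fourth order differential equation with bounded constant coefficients. Hence $|F_0|\gtrsim\omega$ on some circle about $0$ of radius between $4$ and $5$, and the number $j\ge1$ of zeros inside the circle is bounded. By Rouch\'e's theorem, $\cF(y_0+\pi Jr+\zeta,r)$ has $j$ zeros inside this circle for every $|r|\le20R$.

Let $E^{(1)}(r),\dots,E^{(j)}(r)$ be the corresponding values of $V_0+\xi\lambda$. Their elementary symmetric functions are holomorphic in $r$ and of size $k^{O(1)}$. By (c) and $Z^{0.6}=Y^{0.4}$, Lemma \ref{Lpolya} applies to them. So for $|r|\le R$, the coefficients of $\prod_a(X-E^{(a)}(r))$ are within $e^{-R}$ of those of a polynomial $\tilde P(X,r)$ of modest degree, monic in $X$. At integers $|r|\le R$, the polynomial $\tilde P(\cdot,r)$ has integer coefficients, so its roots are exactly the integers nearest to the $E^{(a)}(r)$.

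The roots of $\tilde P$ have a modest number of branch points. Choose a disc of radius $20R_1$ inside $|r|\le R$ which avoids them, with an integer center $r_0$ and $R_1=Y^{0.35-o(1)}$. Apply Lemma \ref{Lpolya} again, to a root which is holomorphic on this disc. We obtain a real polynomial $p(r)$ of modest degree $d$. Put $y(r)=\varphi_1((p(r)-V_0)/\xi)$ and $\zeta_1=y(r)-y_0-\pi Jr$. Then
\begin{equation}\label{Epatch}
\zeta_1=O(1),\qquad|\cF(y(r),r)|\le\exp(-Y^{0.35-o(1)})\qquad(|r-r_0|\le R_1).
\end{equation}

\emph{Step 3: continuation towards $y=0$.} Put $y_1=y_0+\pi Jr_0$ and $w=\pi J(r-r_0)/y_1$. Then $y(r)=y_1P(w)^{3/2}$ for a real polynomial $P$ of degree $d$, and $\zeta_1=y_1(P^{3/2}-1-w)$. Let $D=(100d+100)^3$, $d'=\lceil2D\log Y\rceil$ and $\eta=1/(4d')$; thus $D$, $d'$ and $1/\eta$ are modest. Let $t\le1-1/D$ be maximal such that
\begin{equation}\label{Eboot}
|P(w)-(1+w)^{2/3}|\le Y^{-0.655}\qquad(|w|\le t).
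\end{equation}
The disc $|w|\le t$ contains the disc in \eqref{Epatch}, whose radius in $w$ is at least $1/Y$. We claim that $t=1-1/D$.

For $|w|\le t$, the point $y(r)$ corresponds to a point of $\Omega$, and $\zeta_1=O(Y^{0.345})$. By \eqref{Edir} and $|r|\lesssim Y/J$,
\[
\zeta_2:=\varphi_2(y(r))-\varphi_2(y_0)-\pi J'r=\omega\zeta_1+O(Y^{0.34}).
\]
So $|\cF(y(r),r)|\le\exp O(Y^{0.345})$ there. By \eqref{Epatch} and the three circles theorem, on $|w|\le(1-\eta)t$ we have
\[
\log|\cF(y(r),r)|\le-\frac{\eta}{\log Y}\,Y^{0.35-o(1)}+O(Y^{0.345})<0 .
\]
At a point of this disc where $\im\zeta_1$ and $\im\zeta_2$ are both positive, compare the term containing $c_{--}$ with the other three. This gives $2\min(\im\zeta_1,\im\zeta_2)\le A-\log|c_{--}|$. We may take $A$ so large that the right side is nonnegative throughout. Then, on the whole disc,
\[
\omega\max(\im\zeta_1,0)\le O(Y^{0.34})+A-\log|c_{--}| .
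\]
Average this over the circle $|w|=(1-\eta)t$. The function $\log|c_{--}|$ is subharmonic and is $O(1)$ at $w=0$. The function $\im\zeta_1$ is harmonic and vanishes at $w=0$. So the mean of $|\im\zeta_1|$ on the circle is at most $Y^{0.34+o(1)}$. Schwarz's formula gives $|\zeta_1|\le Y^{0.34+o(1)}$ on $|w|\le(1-2\eta)t$, and therefore
\[
|P(w)-(1+w)^{2/3}|\le Y^{-0.66+o(1)}\qquad(|w|\le(1-2\eta)t).
\]
The Taylor polynomial $P_1$ of degree $d'$ approximates $(1+w)^{2/3}$ within $1/Y$ on $|w|\le1-1/D$. The maximum of $|P-P_1|$ grows by a factor of at most $(1-2\eta)^{-d'}\le2$ from radius $(1-2\eta)t$ to radius $t$. So \eqref{Eboot} holds strictly on $|w|\le t$, and maximality gives $t=1-1/D$.

Now $|P|\le2$ on $|w|\le t$, so $|P'|\le3d$ there by Bernstein's inequality. Between $w=-1+1/D$ and $w=-1+8/D$, the polynomial $P$ therefore changes by at most $21d/D$. The function $(1+w)^{2/3}$ changes by $3D^{-2/3}=300(d+1)/D$. As $D$ is modest, this contradicts \eqref{Eboot}.
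\end{proof}

\begin{prop}\label{Pairy}
An Airy arm can neither dominate nor be tied with a ladder arm or an Airy arm.
\end{prop}

\begin{proof}
Suppose that the left arm does so. We construct a function as in Lemma \ref{Lzeros}. Take $\varepsilon$ so small that $Z\le N^{1/3}$ for each $N$ supplied by Lemma \ref{Lnormal}. The connection formula and the asymptotics of $\Ai$ give
\[
\va(-\lambda)=\vj(\lambda)e^{\ii\varphi}+\overline{\vj(\bar\lambda)}e^{-\ii\varphi},\qquad\varphi=\tfrac23\lambda^{3/2}\qquad(|\lambda|\ge1,\ |\arg\lambda|\le\pi/2).
\]
Here $\vj$ is holomorphic and polynomially bounded. For real $\lambda$, the Wronskian $\det(\vj,\bar\vj)$ is a nonzero imaginary constant.

Suppose first that the arm dominates or is tied with a ladder arm. Take $B$ from Lemma \ref{Lpassive}, and let $R(E)$ be the diagonal entry of $(B-E)^{-1}$ at the site $-1$. Let $\Pi$ be the monic polynomial whose roots are the eigenvalues of $B$ in $[V_0+\xi Z^{2/3},V_0+\xi Z^2]$. With $\psi$ from Lemma \ref{Lnormal}, put
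\[
F(\lambda)=\Pi(E)\bigl(\psi(-1)-a(-1)R(E)\psi(0)\bigr).
\]
This has the required form with $\alpha=\frac13$, $\omega=1$, $\lambda_0=0$ and $c_{+-}=c_{-+}=0$. Conditions (a) and (b) hold because $\Pi$ has modest degree and $|c_{++}|\ge|\Pi(E)|\rho^{-O(1)}$ for real $\lambda$. At a zero of $F$, the vector $\psi$ extends to a solution of the eigenvalue equation on the sites of $B$. (If $\Pi(E)=0$, then $\psi(0)=0$ and we extend by an eigenvector of $B$.) Extend further by zero. Lemmas \ref{Lpassive}(b) and \ref{Lnormal}, together with (F1), give (c).

Suppose now that two Airy arms are tied, say with $\xi\le\xi'$. The parameter of the right arm is $\lambda'=(\xi/\xi')(\lambda+\lambda_0)$, where $\lambda_0=(V_0-V_0')/\xi$. Continue the vector given by Lemma \ref{Lnormal} for the right arm across the center, using the recurrence. Its values at $x=0,-1$ form a vector $H_2(\lambda)\va(-\lambda')$ with $\|H_2^{\pm1}\|\le e^A$. For real $\lambda$ we have $\det H_2>0$: the two boundary sites of the right arm are listed in the opposite order, and each step of the recurrence has positive determinant. Put
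\[
F(\lambda)=\det\bigl(H\va(-\lambda),\,H_2\va(-\lambda')\bigr).
\]
This has the required form with $\alpha=\frac23$ and $\omega=(\xi/\xi')^{3/2}$. At a zero of $F$, the two vectors can be scaled to agree, and (F1) gives (c). For real $\lambda$, put $\vj_1=H\vj(\lambda)$ and $\vj_2=H_2\vj(\lambda')$. Then $c_{++}=\det(\vj_1,\vj_2)$ and $c_{+-}=\det(\vj_1,\bar\vj_2)$, and Pl\"ucker's identity gives
\[
|c_{++}|^2-|c_{+-}|^2=\det(\vj_1,\bar\vj_1)\det(\vj_2,\bar\vj_2)=\det H\,\det H_2\,\det(\vj,\bar\vj)^2\ge e^{-A}.
\]
So (a) and (b) hold. In both cases we contradict Lemma \ref{Lzeros}.
\end{proof}

\section{Classification}\label{Sclass}

\begin{theorem}\label{Tmain}
There is an absolute constant $K$ with the following property. Let $C$ be a completely regular code in $H(n,q)$ with covering radius $\rho\ge(\log3k)^K$, where $k=n(q-1)$. Then $C$ or its reverse is quadratic. In particular, $C$ is a Leonard code, and its $j$th eigenvalue is a polynomial in $j$ of degree at most two.
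\end{theorem}

\begin{proof}
Otherwise, choose a counterexample for each $K=1,2,\dots$. These form a sequence of the kind considered in Section \ref{Sspec}. By Lemma \ref{Ltri}, along a subsequence some arm dominates or two arms are tied. By Propositions \ref{Pladder} and \ref{Pairy}, the dominating arm, or one of the tied arms, is soft. Proposition \ref{Psoft} now gives a contradiction. The last assertion is Lemma \ref{Lquad}.
\end{proof}

We may enlarge $K$, and we assume from now on that $K\ge30$. The reverse of a code of type (I) has type (I). In type (II) we have $\beta_i-\gamma_i=(\nu-2i)\beta_0/\nu>0$ for $i<\rho$, so the reverse has $\beta_1<\gamma_1$. Hence, if $\beta_1\ge\gamma_1$ in Theorem \ref{Tmain}, then $C$ itself is quadratic.

\begin{cor}\label{Cquot}
Let $\Sigma$ be a graph of diameter at least $(\log3k)^K$ which is either
\begin{enumerate}
\item the quotient of a Hamming graph of valency $k$ by a completely regular partition, or
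\item a distance-regular Cayley graph of valency $k\ge3$ on an elementary abelian group.
\end{enumerate}
Then $\Sigma$ is a Hamming graph, a Doob graph, a halved cube, a folded cube or a folded halved cube.
\end{cor}

\begin{proof}
(a) Since $\beta_1/\gamma_1$ is a positive integer, the cells are quadratic. Put $\alpha=\tau/\gamma_1$, and note that $\rho\ge(\log3)^{30}>16$.

In type (I), $\Sigma$ has classical parameters $(\rho,1,\alpha,\beta')$ for some $\beta'$. By the theorem of Neumaier and Terwilliger \cite[Theorem 6.1.1]{B}, a graph with such parameters and diameter at least four is a Hamming graph, a Doob graph, a halved cube or a Johnson graph. In type (II), the intersection numbers of $\Sigma$ for $i<\rho$ are $(\nu-i)(1+\alpha(\nu-1-i))$ and $i(1+\alpha(i-1))$, and $\Sigma$ is a pseudo-partition graph. By work of Bussemaker and Neumaier, Metsch, and Gavrilyuk and Koolen (see \cite{GK}), a pseudo-partition graph of diameter at least four is a folded cube, a folded halved cube or a folded Johnson graph.

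It remains to exclude the Johnson graphs and their foldings. Here the number of vertices is at least $2^\rho$, and it divides a binomial coefficient $\binom vj$ with $v\le2k$. It also divides $q^n$, since the cells have equal size. Every prime power dividing $\binom vj$ is at most $v$. So $2^\rho\le(2k)^{\log_2q}$, which contradicts the bound on $\rho$.

(b) By \cite[p.~353]{B}, $\Sigma$ is the coset graph of an additive completely regular code in some Hamming graph, so its eigenvalues are rational. If the group has exponent $p$, then the connection set is therefore invariant under multiplication by $GF(p)^*$. Take one vector from each of its $k/(p-1)$ lines as the columns of a parity check matrix. This exhibits $\Sigma$ as the coset graph of a completely regular code in $H(k/(p-1),p)$, and (a) applies.
\end{proof}

\begin{cor}\label{Cdist}
A completely regular code in $H(n,q)$ with more than two words has minimum distance less than $2(\log3k)^K+1$.
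\end{cor}

\begin{proof}
Otherwise $\rho\ge(\log3k)^K$, and $\gamma_i=i$ and $\beta_i=(n-i)(q-1)$ for $i\le2$. So $C$ is quadratic with $\gamma=1$ and $\tau=0$. In type (I) we find $\beta=q-1$ and $\rho=n$. In type (II) we find $q=2$ and $\nu=n$. These are the intersection numbers of a single word and of the binary repetition code. The intersection numbers determine $|C|$, so $|C|\le2$.
\end{proof}

\begin{remark}
\begin{description}
\item[A.] By Lemma \ref{Lquad}, a code in Theorem \ref{Tmain} is arithmetic exactly when $\tau=0$. So in this range every arithmetic code has, up to reversal, the parameters of a product of codes of covering radius one, or a multiple of the parameters of a folded cube. This does not require the partition hypothesis of \cite{KLMT}.
\item[B.] By Example \ref{Eex}, the first assertion of Theorem \ref{Tmain} and Corollary \ref{Cquot} are both false for every $K<1$.
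\end{description}
\end{remark}

\begin{Q}
Does Theorem \ref{Tmain} hold as soon as $\rho\ge K\log3k$? Does every quadratic code with large covering radius and $\tau\neq0$ have, up to a common factor, the intersection numbers of a halved cube or a folded halved cube?
\end{Q}

\end{document}
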